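\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{W$^*$-Bundles That Are Automatically Locally Trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

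\begin{abstract}
We construct a II$_1$ factor $M$ with separable predual such that every tracially continuous W$^*$-bundle with all fibres isomorphic to $M$, over any compact Hausdorff space $X$, is locally trivial. These bundles are classified by $H^3(X;\Z)$. No assumption is made on the dimension of $X$ or on the separability of the bundle. The proof rests on a dimension-free criterion for local triviality, valid for every full factor with separable predual and countable outer automorphism group.
\end{abstract}
\maketitle

\section{Introduction}
A W$^*$-bundle, in the sense of Ozawa \cite[Section 5]{Oz13}, is a family of tracial von Neumann algebras over a compact Hausdorff space $X$ that varies continuously in the $2$-norm. The basic problem is whether a bundle whose fibres are all isomorphic to one II$_1$ factor $M$ must be the trivial bundle $C_\sigma(X,M)$. Ozawa proved this for the hyperfinite factor $\RR$ when the bundle is strictly separable and $X$ is finite dimensional, and he asked about infinite dimensional $X$.

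Evington and Pennig \cite{EP16} showed that locally trivial bundles correspond to principal $\Aut(M)$-bundles. This reduces the problem to algebraic topology together with one analytic question: does a constant fibre force local triviality? Mommaerts \cite{Mo26} recently showed that it does not for $L\F_\infty$, even over a convergent sequence. We know of no II$_1$ factor for which a positive answer over all base spaces has been established.

Our main result (Theorem~\ref{thm:main}) provides such a factor. \emph{There is a II$_1$ factor $M$ with separable predual such that every W$^*$-bundle with all fibres isomorphic to $M$ is locally trivial, and the bundles over $X$ are classified by $H^3(X;\Z)$.} For this fibre Ozawa's problem thus has a complete solution in every dimension. For example, all bundles over the Hilbert cube are trivial. We do not settle the problem for $\RR$.

The passage to arbitrary base spaces works for a large class of fibres. Let $M$ be full with separable predual and countable outer automorphism group, as is every separable property (T) factor \cite{Co80}. We show in Theorem~\ref{thm:criterion} that a bundle with fibre $M$ over a metrisable space is locally trivial as soon as it is trivial along each convergent sequence. We also show that all bundles with fibre $M$ are locally trivial exactly when every embedding of $M$ into its ultrapower lifts to a sequence of automorphisms. The proof combines the continuous trace argument of Dixmier and Douady \cite{DD63} with regularisation by free convolution, a device which Jekel used to contract unitary groups \cite{Je25}.

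It then remains to find a suitable factor. It cannot be Connes embeddable (Proposition~\ref{prop:L}), so the construction has to produce a failure of Connes embedding, a phenomenon first established in \cite{JNVWY} and recently obtained for groups in \cite{ALT26}. We use two tools. The first is a flexible Hilbert--Schmidt stability theorem for $\mathrm{PSL}_n(\F_p[t])$. Its proof follows the local-to-global philosophy of Garland \cite{Ga73} and Evra--Kaufman \cite{EK16} on the coset complexes of Kaufman--Oppenheim \cite{KO18}. The second is that a certain crossed product by this group has the Jung property of \cite{AGK22}; see \cite[Question 3.3.12]{AGK22} and \cite{Pe26} for this property. Here we use the rigidity theory of \cite{Po06,IPP08}, and the idea of Bowen and Burton \cite{BB20} of playing stability against the congruence subgroup property. Having no published reference for these two tools, we prove them in full.

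Section 2 introduces the bundle of fibre isomorphisms, and Section 3 proves the criterion for local triviality. Section 4 contains the stability theorem. The factor is constructed in Section 5, and the main theorem is proved in Section 6.

\section{The Bundle of Isomorphisms}
Throughout, $\omega$ is a free ultrafilter on $\N$ and embeddings are unital and trace preserving. We often use that $\||x|-|y|\|_2\le\sqrt2\|x-y\|_2$, and that Lipschitz functional calculus is Lipschitz for the $2$-norm.

Let $M$ be a II$_1$ factor with separable predual. Let $\M$ be a W$^*$-bundle over $X$ whose fibres $\M_x$ are isomorphic to $M$. By \cite[Section 3]{EP16}, the fibres form a topological bundle $B$ whose bounded continuous sections are the elements of $\M$. For closed $Y\subseteq X$, the restriction $\M_Y$ is trivial if and only if $B|_Y$ is.

\begin{dfn}
Let $P=\coprod_{x\in X}\Iso(M,\M_x)$, with the topology of pointwise convergence in $B$, and let $q\colon P\to X$ be the projection.
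\end{dfn}

The group $\Aut(M)$ acts on $P$ on the right, freely and transitively on each fibre. Isomorphisms are isometric for the $2$-norm, so the action is continuous. The division map $(\theta,\theta')\mapsto\theta^{-1}\theta'$ on $P\times_XP$ is also continuous, because
\[
\|\theta^{-1}\theta'(m)-\alpha(m)\|_2=\|\theta'(m)-\theta(\alpha(m))\|_2\qquad(\alpha\in\Aut(M)).
\]
Finally, $(y,m)\mapsto\theta_y(m)$ is a trivialisation of $B|_Y$ exactly when $y\mapsto\theta_y$ is a continuous section of $q$. Thus $\M$ is locally trivial if and only if $q$ has local sections, and in that case $q$ is open.

\begin{dfn}
We say that $M$ has \emph{property} (L) if for each embedding $\theta\colon M\to M^\omega$ there are $\alpha_i\in\Aut(M)$ such that $(\alpha_i(m))_i$ represents $\theta(m)$ for all $m\in M$.
\end{dfn}

\begin{prop}\label{prop:L}
If $M$ has property (L), then $q$ is open for every bundle with fibre $M$. Otherwise, some bundle over $\N\cup\{\infty\}$ with fibre $M$ is not locally trivial. The only Connes embeddable factor that can have property (L) is $\RR$.
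\end{prop}
\begin{proof}
Fix a $2$-norm dense sequence $(m_j)$ in the unit ball of $M$. Let $\theta\in q^{-1}(x)$ and lift $\theta(m_j)$ to contractions $s_j\in\M$. A basic neighbourhood $O$ of $\theta$ consists of the $\theta'$ over points $y$ of an open set $U\ni x$ with $\|\theta'(m_j)-s_j(y)\|_2<\epsilon$ for $j\le J$. Suppose that $q(O)$ is not a neighbourhood of $x$. Then there are $x_i\in U\setminus q(O)$ such that the joint moments of $(s_j(x_i))_j$ converge to those of $(m_j)_j$. After identifying each $\M_{x_i}$ with $M$, these tuples define an embedding $M\to M^\omega$. Property (L) yields points of $O$ over some of the $x_i$, a contradiction.

Now let $\theta\colon M\to M^\omega$ violate (L), and represent $\theta(m_j)$ by contractions $s_j(i)$. There are $J$ and $\epsilon>0$ such that, for $\omega$-almost all $i$, no automorphism maps $m_j$ to within $\epsilon$ of $s_j(i)$ for all $j\le J$. Pass to a sequence of such $i$ along which the joint moments converge. Then $m_j\mapsto(s_j(i))_i$ extends to a $*$-homomorphism $\theta'$ from $M$ to $\ell^\infty(M)$ modulo the $2$-norm null sequences. The bounded families $(a_i)_{i\le\infty}$ for which $(a_i)_{i<\infty}$ represents $\theta'(a_\infty)$ form a W$^*$-bundle with fibre $M$, and its map $q$ is not open.

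Finally, if (L) holds for an embedding $M\to\RR^\omega\subseteq M^\omega$, then each finite subset of $M$ is approximately contained in some $\alpha_i^{-1}(\RR)$. Hence $M$ is hyperfinite.
\end{proof}

\section{Local Triviality for Full Fibres}
In this section we show that, for suitable $M$, openness of $q$ already implies local triviality. All base spaces are compact Hausdorff, and unitary groups carry the $2$-norm topology.

\begin{dfn}
Let $G$ be a topological group. A \emph{$G$-torsor} over $X$ is a free right $G$-space $P$ with a continuous open surjection $q\colon P\to X$ whose fibres are the orbits and whose division map $P\times_XP\to G$ is continuous.
\end{dfn}

The first lemma adapts the argument of Douady and dal Soglio-H\'erault for Banach bundles \cite[Appendix C]{FD88}.

\begin{lem}\label{lem:fields}
Let $P$ be a $G$-torsor and let $G$ act strongly continuously by linear isometries on a Banach space $E$. For $\theta_0\in P$ and $c\in E$ there is a continuous map $F\colon P\to E$ with $F(\theta_0)=c$ and $F(\theta g)=g^{-1}F(\theta)$.
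\end{lem}
\begin{proof}
Given $\theta_1\in P$, $c_1\in E$ and $\eta>0$, choose an open set $O\ni\theta_1$ such that $\|(\theta^{-1}\theta')c_1-c_1\|<\eta$ whenever $\theta,\theta'\in O$ lie in the same fibre. Choose a set-theoretic section $\sigma\colon q(O)\to O$ through $\theta_1$ and put $F_1(\sigma(x)g)=g^{-1}c_1$. This bounded equivariant map is within $\eta$ of $c_1$ on $O$. Hence its oscillation is at most $2\eta$ at each point over the open set $q(O)$.

Suppose that $F$ is bounded and equivariant with oscillation at most $\epsilon$ everywhere. Apply this construction at a point $\theta_1$ of each fibre, with $c_1=F(\theta_1)$ and $\eta=\epsilon/4$, taking $O$ so small that $\|F-c_1\|<2\epsilon$ on $O$. Patch finitely many of the resulting maps with a partition of unity. This gives an equivariant map within $3\epsilon$ of $F$ and with oscillation at most $\epsilon/2$. We can keep the value at $\theta_0$ by taking the corresponding member of the partition to be $1$ at $q(\theta_0)$. Start with the local map for $(\theta_0,c)$ multiplied by a bump function, iterate, and take the uniform limit.
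\end{proof}

\begin{prop}\label{prop:unitary}
If $M$ is a II$_1$ factor with separable predual, then every $U(M)$-torsor $P$ over $X$ has a continuous section.
\end{prop}
\begin{proof}
Call a continuous map $a\colon P\to L^2(M)$ a \emph{field} if $a(\theta u)=u^*a(\theta)$. By Lemma~\ref{lem:fields} there is a field taking the value $1$ at any prescribed point. Replacing $a$ by $a\max(|a|,1)^{-1}$, we may take it to be contraction valued. For bounded fields $a$ and $b$, the product $a^*b$ descends to a continuous function on $X$. It suffices to find a unitary valued field $a$, for then $\theta\mapsto\theta a(\theta)$ descends to a section.

Put $d(a)=\sup_\theta\|1-|a(\theta)|\|_2$. We claim that if $a$ is a contraction field with $d(a)\le\epsilon$, then there is a contraction field $a'$ with $d(a')\le\epsilon/2$ and $\sup\|a-a'\|_2\le7\epsilon$. Iterating from $a=0$ then finishes the proof.

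Choose $\eta>0$, and then $\gamma>0$, such that $(\eta/\epsilon)^{1/2}+2\gamma\epsilon/\eta<\epsilon/2$. Let $\varphi(t)=\min(1,t/\eta)$. By compactness there are contraction fields $a_1,\dots,a_m$ and a partition of unity $(f_j)$ on $X$ such that $\|1-|a_j|\|_2<\gamma$ over $\supp f_j$. For a tuple $w=(w_j)$ put
\[
b=a+\epsilon\sum_jf_j^{1/2}a_jw_j .
\]
First let $w$ be a standard free circular family in $M^\omega$ that is free from $M$; this exists by \cite{Po95}. Fix $\theta$. For each $j$ with $f_j(q(\theta))\neq0$, choose a unitary $v_j\in M$ within $\gamma$ of $a_j(\theta)$. Then $c=\sum f_j^{1/2}v_jw_j$ is standard circular and free from $M$. By orthogonality,
\[
\|b-a\|_2\le\epsilon,\qquad\|b-(a+\epsilon c)\|_2\le\gamma\epsilon
\]
at $\theta$. The symmetrised law of $|a+\epsilon c|$ is a free convolution with the semicircle law of variance $\epsilon^2$ \cite{HL00}, so it has density at most $1/(\pi\epsilon)$ \cite{Bi97}. Hence
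\[
\|1-\varphi(|b|)\|_2\le(\eta/\epsilon)^{1/2}+2\gamma\epsilon/\eta<\epsilon/2 .
\]

Both $\|1-\varphi(|b|)\|_2$ and $\|b-a\|_2$ depend only on $w$ and on the values of $f_j$, $a^*a$, $a^*a_j$ and $a_j^*a_l$. These values range over a $2$-norm compact set, and the dependence is equicontinuous for bounded $w$. We may therefore replace $w$ by a term of a representing sequence, and obtain $w\in M^m$ with $\|1-\varphi(|b|)\|_2<\epsilon/2$ and $\|b-a\|_2<2\epsilon$ everywhere.

Now $b$ is a field, and so is $a'=b\max(|b|,\eta)^{-1}$. We have $|a'|=\varphi(|b|)$ and
\[
\|a'-b\|_2\le\|1-\varphi(|b|)\|_2+\|1-|b|\|_2\le5\epsilon.
\]
This proves the claim.
\end{proof}

\begin{prop}\label{prop:projective}
For $M$ as above, every $U(M)/\T$-torsor $P$ has local sections.
\end{prop}
\begin{proof}
Let the group act on the self-adjoint compact operators on $L^2(M)$ by conjugation with left multiplications. Given $\theta_0$, Lemma~\ref{lem:fields} provides an equivariant map $F$ such that $F(\theta_0)$ is a rank one projection. Over a closed neighbourhood $Y$ of $q(\theta_0)$, each $F(\theta)$ is within $1/4$ of a rank one projection. After functional calculus, $F(\theta)$ is such a projection.

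The pairs $(\theta,\xi)$, with $\theta$ over $Y$ and $\xi$ a unit vector in the range of $F(\theta)$, form a locally trivial circle bundle over $P|_Y$. The action $(\theta,\xi)u=(\theta[u],u^*\xi)$ is free and transitive on the fibres over $Y$. Its division map is continuous, since the first coordinates determine $[u]$ and the second coordinates then determine the phase. So these pairs form a $U(M)$-torsor over $Y$, and Proposition~\ref{prop:unitary} applies.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $M$ be a full II$_1$ factor with separable predual and countable $\Out(M)$. Let $\M$ be a W$^*$-bundle over $X$ with all fibres isomorphic to $M$.
\begin{itemize}
\item[(a)] $\M$ is locally trivial if and only if $q\colon P\to X$ is open.
\item[(b)] If $X$ is metrisable, then $\M$ is locally trivial if and only if its restriction to every convergent sequence, together with its limit, is trivial.
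\item[(c)] All W$^*$-bundles with fibre $M$ are locally trivial if and only if $M$ has property (L).
\end{itemize}
\end{thm}
\begin{proof}
(a) Since $M$ is full, $\Inn(M)\cong U(M)/\T$ is closed in the Polish group $\Aut(M)$ \cite{Co74}. It has countable index, so it is open. Hence any $\theta_0\in P$ has an open neighbourhood $O$ in which points of the same fibre differ by inner automorphisms. If $q$ is open, then $O\cdot\Inn(M)$ restricts to a $U(M)/\T$-torsor over a closed neighbourhood of $q(\theta_0)$. Proposition~\ref{prop:projective} gives a local section. The converse was noted in Section 2.

(b) If $q(O)$ is not open for some open $O$, then a sequence outside $q(O)$ converges to $q(\theta)$ for some $\theta\in O$. A trivialisation along this sequence gives a section, which we may translate to pass through $\theta$. This section eventually enters $O$, a contradiction. So (a) applies. The converse is clear.

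(c) This follows from (a) and Proposition~\ref{prop:L}.
\end{proof}

\section{Lifting Representations}
For a tracial von Neumann algebra $N$, let $\wt N=N\bar\otimes B(\ell^2)$, with its trace $\Tr$ and the associated $2$-norm. We identify $N$ with $N\otimes e_{11}$. A \emph{representation} of a group in $\wt N$ is a homomorphism into $U(e\wt Ne)$, where $e$ is a projection of finite trace, called the \emph{unit}.

\begin{thm}\label{thm:stable}
Let $n\ge7$, let $p$ be a prime that is sufficiently large in terms of $n$, and let $V=\mathrm{PSL}_n(\F_p[t])$. Let $g\mapsto(w_i(g))_i$ be a homomorphism from $V$ to the unitary group of a tracial ultraproduct $\prod_\omega N_i$. Then there are representations $\pi_i$ of $V$ in $\wt N_i$ with $\lim_\omega\|\pi_i(g)-w_i(g)\|_2=0$ for all $g\in V$.
\end{thm}

In this section $C$, and the constants implicit in $\lesssim$, depend only on $n$. Let $U$ be the group of matrices in $\mathrm{SL}_n(\F_p[t])$ that are upper unitriangular modulo $t$. It embeds in $V$ with finite index. It is generated by the subgroups $X_i=\{x_i(r):r\in\F_p\}$, $i\in\Z/n$, where $x_i(r)=e_{i,i+1}(r)$ for $1\le i<n$ and $x_n(r)=e_{n,1}(rt)$.

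For nonempty $\sigma\subseteq\Z/n$ put $K_\sigma=\langle X_i:i\notin\sigma\rangle$. We abbreviate unions by juxtaposition. Each $K_i$ is a copy of the unitriangular group $\mathrm{UT}_n(\F_p)$. In a unitary representation, $E_\sigma$ denotes the projection onto the $K_\sigma$-fixed vectors.

The \emph{rank two relations} are the following:
\begin{itemize}
\item $x_i(r)x_i(s)=x_i(r+s)$;
\item $X_i$ and $X_j$ commute if $j\ne i\pm1$;
\item $[x_i(r),x_{i+1}(s)]=[x_i(rs),x_{i+1}(1)]$, and this element commutes with $X_i$ and $X_{i+1}$.
\end{itemize}
Over any sufficiently large field, finite or not, they present $U$, and those not involving $X_i$ present $K_i$ \cite{Ti86,AM97}.

\begin{lem}\label{lem:angle}
There is $\lambda\lesssim p^{-1/2}$ such that $\|E_{\sigma_1}E_{\sigma_2}-E_\sigma\|\le\lambda$ in every unitary representation of $K_\sigma$, whenever $\sigma_1\cap\sigma_2=\sigma\neq\emptyset$.
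\end{lem}
\begin{proof}
For $i\notin\sigma$ let $P_i$ be the projection onto the $X_i$-fixed vectors, and let $Q_i=1-P_i$. The representation theory of the Heisenberg group gives $\|P_iP_j-P_i\wedge P_j\|\le p^{-1/2}$. Hence $\|[P_i,P_j]\|\le2p^{-1/2}$ and $Q_iQ_j+Q_jQ_i\ge-p^{-1/2}(Q_i+Q_j)$. So $\Delta=\sum Q_i$ satisfies $\Delta^2\ge\Delta/2$ for large $p$.

Let $T$ be a product of at most $2n$ of the $P_i$ in which each occurs. Then $\|\Delta T\|\lesssim p^{-1/2}$, and therefore $\|T-E_\sigma\|\lesssim p^{-1/2}$. Apply this to $\sigma_1$, $\sigma_2$ and $\sigma$.
\end{proof}

\begin{dfn}
A \emph{system of defect $\epsilon$} is a family of representations $\pi_i$ of the groups $K_i$ in $\wt N$, with a common unit, such that $\|\pi_i(g)-\pi_j(g)\|_2\le\epsilon$ for $g\in K_{ij}$.
\end{dfn}

\begin{lem}\label{lem:round}
Suppose that $\varphi\colon\bigcup X_i\to U(e\wt Ne)$ satisfies each rank two relation up to $\epsilon$ in the $2$-norm. Then there is a system of defect $C\epsilon$ with $\|\pi_i(g)-\varphi(g)\|_2\lesssim\epsilon$ for $g\in X_j$, $j\ne i$.
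\end{lem}
\begin{proof}
Each element of $K_i$ is a word of bounded length in the $X_j$, $j\ne i$, and likewise for $K_{ij}$. A relation of bounded length in $K_i$ is a product of boundedly many conjugates of rank two relators, uniformly in large $p$. Otherwise the presentation would fail over an ultraproduct of the fields $\F_p$. So $\varphi$ extends to a unitary valued map on $K_i$ that is multiplicative up to $C\epsilon$.

By the Gowers--Hatami theorem for tracial von Neumann algebras (\cite{DOT19}, see also \cite[Theorem 1.4]{dlS22}), such a map is within $C\epsilon$ of a representation in $\wt N$ whose unit $e_i\ge e$ satisfies $\Tr(e_i-e)\lesssim\epsilon^2$. Extend these representations trivially to $\bigvee e_i$.
\end{proof}

\begin{prop}\label{prop:halve}
For large $p$, every system of defect $\epsilon$ is within $C\epsilon$, uniformly on each $K_i$, of a system of defect $\epsilon/2$.
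\end{prop}
\begin{proof}
We regard finite trace projections as Hilbert $N$-modules, with $\dim=\Tr$. Let $H$ be the common unit. Fix distinct $a,b\in\Z/n$ and a set $S$ of five further indices. Put $\kappa_0=10^{-4}$ and $\delta=\epsilon^2/\kappa$, where $\kappa\in(0,1)$ will be chosen at the end, depending only on $n$. The symbol $o(1)$ denotes a quantity depending only on $n$ and $p$ that tends to $0$ as $p\to\infty$. We write $x\approx y$ if $\|x-y\|_2^2\le o(1)\delta$.

\smallskip\emph{Step 1: discarding the part where errors are dense.}
Let $\alpha_{ij}$ be the average of $\pi_i(g)\pi_j(g)^*$ over $K_{ij}$. It is a contraction intertwining $\pi_j$ with $\pi_i$ on $K_{ij}$. Moreover $\|\alpha_{ij}-1\|_2\le\epsilon$ and $\Tr(1-\alpha_{ij}^*\alpha_{ij})\le\epsilon^2$. For $v\in S$ put
\[
z_v=\alpha_{ab}-\alpha_{av}\alpha_{vb},\qquad W=\sum_{v\in S}E_{ab}(z_vz_v^*),\qquad h=1_{[0,\kappa]}(W),\qquad\alpha=h\alpha_{ab},
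\]
where $K_{ab}$ acts by conjugation with $\pi_a$. Then $\|z_v\|_2\le3\epsilon$ and $\Tr(1-h)\lesssim\delta$. The element $Y_v=hz_vz_v^*h$ is $K_{abv}$-invariant and $E_{ab}Y_v\le\kappa$. Lemma~\ref{lem:angle} therefore gives, for $v\ne w$,
\begin{equation}\label{eq:orth}
\|z_w^*hz_v\|_2^2=\Tr(Y_vY_w)\lesssim(\kappa+\lambda)\epsilon^2 .
\end{equation}

\emph{Step 2: local sections and restriction.}
For $\emptyset\ne\sigma\subseteq S$, let $(\HH_\sigma,\rho_\sigma)$ be the $K_\sigma$-module induced from $\pi_a|_{K_{\sigma a}}$, with the normalised $L^2$-norm. For a $K_\sigma$-module $L$, the $K_\sigma$-maps $\Phi\colon L\to\HH_\sigma$ correspond to the $K_{\sigma a}$-maps $f\colon L\to H$. Under this correspondence $\Phi^*\Phi'=E_\sigma(f^*f')$, and in particular $\|\Phi\|_2=\|f\|_2$.

On maps $L\to H$, we form $E_{\sigma a}$ using $\pi_a$ and $E_{\sigma b}$ using $\pi_b$. The formula
\[
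T_\sigma f=E_{\sigma a}\,\alpha\,E_{\sigma b}\,\alpha^*f
\]
is natural in $L$, so it defines a positive contraction $T_\sigma$ on $\HH_\sigma$ commuting with $K_\sigma$. Put
\[
\EE_\sigma(f)=\langle(1-T_\sigma)f,f\rangle=\|f\|_2^2-\|E_{\sigma b}\alpha^*f\|_2^2.
\]
If $\sigma\subseteq\nu\subseteq S$, the same $f$ also defines a $K_\nu$-map $L\to\HH_\nu$, the \emph{restriction} of $\Phi$, and $\EE_\nu(f)\le\EE_\sigma(f)$.

The maps $y=\alpha^*f$ and $y'=\alpha E_{\sigma b}y$ are $K_{\sigma ab}$-equivariant. Both $\|y-E_{\sigma b}y\|_2^2$ and $\|y'-f\|_2^2$ are at most $\EE_\sigma(f)$. Since
\[
T_\nu f-T_\sigma f=E_{\nu a}\alpha(E_{\nu b}-E_{\sigma b})y+(E_{\nu a}-E_{\sigma a})y',
\]
Lemma~\ref{lem:angle} gives $\|T_\nu f-T_\sigma f\|_2\le2\lambda\EE_\sigma(f)^{1/2}$. By telescoping, the same holds for any polynomial in $T_\nu$ and $T_\sigma$, with a constant depending on the polynomial.

Let $\chi_s=1_{(1-s,1]}$, and take $s$ uniformly distributed in $[\kappa_0/2,\kappa_0]$, as in Connes' trick \cite{Co76}. For any $\gamma>0$ we can choose polynomials $\varphi_s$ from a finite set such that $\mathbb E_s|\chi_s(x)-\varphi_s(x)|^2\le\gamma(1-x)$ on $[0,1]$. It follows that
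\begin{equation}\label{eq:cut}
\mathbb E_s\|\chi_s(T_\nu)f-\chi_s(T_\sigma)f\|_2^2\le o(1)\,\EE_\sigma(f).
\end{equation}

\emph{Step 3: the low energy module.}
For $v\in\sigma$, let $K_\sigma$ act on $H$ by $\pi_v$. Then $\alpha_{av}$ defines a contractive $K_\sigma$-map $\iota_v^\sigma\colon H\to\HH_\sigma$. We have $\EE_\sigma(\alpha_{av})\lesssim\delta$, because $\Tr(1-\alpha\alpha^*)\lesssim\delta$ and $\|\alpha^*\alpha_{av}-\alpha_{bv}\|_2^2\lesssim\delta$.

Let $L^0_\sigma$ be the range of $\chi_{\kappa_0}(T_\sigma)$, and let $f_\sigma\colon L_\sigma^0\to H$ correspond to its inclusion in $\HH_\sigma$. Put
\[
D=(1-T_\sigma)|_{L^0_\sigma},\qquad F=f_\sigma^*f_\sigma,\qquad f'_\sigma=E_{\sigma b}\alpha^*f_\sigma.
\]
Then $F$ is $K_{\sigma a}$-invariant, $E_\sigma F=1$ and $T_\sigma f_\sigma=f_\sigma(1-D)$. Operator convexity of $x\mapsto x^*x$ and Lemma~\ref{lem:angle} give
\begin{equation}\label{eq:convex}
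\begin{gathered}
f_\sigma'^*f'_\sigma\le E_{\sigma b}F,\qquad(1-D)F(1-D)\le E_{\sigma a}E_{\sigma b}F,\\
\|E_{\sigma b}F-1\|_2\le\lambda\|F-1\|_2 .
\end{gathered}
\end{equation}
Take $2$-norms in the second inequality. As $F-1$ is orthogonal to all functions of $D$, we get
\[
\Tr(1-D)^4+(1-\kappa_0)^4\|F-1\|_2^2\le\dim L_\sigma^0+\lambda^2\|F-1\|_2^2 .
\]
So $\|F-1\|_2^2\le5\Tr D$. The support of $F$ has trace at most $\dim H$, hence $\dim L^0_\sigma-\dim H\le5\Tr D$. On the other hand, testing against $\iota_v^\sigma$ shows that
\[
\kappa_0\dim L^0_\sigma-\Tr D=\Tr\,(\kappa_0-(1-T_\sigma))_+\ge\kappa_0\dim H-C\delta .
\]
Together these inequalities yield
\begin{equation}\label{eq:size}
\EE_\sigma(f_\sigma)=\Tr D\lesssim\delta,\qquad\|F-1\|_2^2\lesssim\delta,\qquad\dim L_\sigma^0\le\dim H+C\delta .
\end{equation}

\emph{Step 4: restriction is almost isometric.}
By \eqref{eq:cut} we can fix $s$ such that $\chi_s(T_\nu)f\approx\chi_s(T_\sigma)f$ for all $\sigma\subseteq\nu$, both for $f=f_\sigma$ and for $f=\alpha_{av}$ with $v\in\sigma$. Let $L_\sigma$ be the range of $\chi_s(T_\sigma)$, and let $R\colon L_\sigma\to\HH_\nu$ be the restriction of the inclusion. Then $\chi_s(T_\nu)R\approx R$. Also $R^*R$ is a compression of $E_\nu F$, so $R^*R\approx1$ by Lemma~\ref{lem:angle} and \eqref{eq:size}.

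The polar part of $\chi_s(T_\nu)R$ is therefore a $K_\nu$-equivariant partial isometry $u_{\nu\sigma}\colon L_\sigma\to L_\nu$ with $u_{\nu\sigma}\approx R$. Restriction preserves $2$-norms, so for $v\in\sigma$ we obtain
\begin{equation}\label{eq:functor}
u_{\nu\sigma}^*u_{\nu\sigma}\approx1,\qquad u_{S\nu}u_{\nu\sigma}\approx u_{S\sigma},\qquad u_{\nu\sigma}\chi_s(T_\sigma)\iota_v^\sigma\approx\chi_s(T_\nu)\iota_v^\nu .
\end{equation}

\emph{Step 5: restriction is almost surjective if $|\sigma|\ge3$.}
Let $Q=L_\nu\ominus\operatorname{ran}u_{\nu\sigma}$ and $d=\dim Q$. We claim that $d\le C\kappa\epsilon^2+o(1)\delta$.

Put $f=f_\nu Q$ and $f'=f'_\nu Q$. Then $\|f\|_2^2=d$, $\|f'\|_2^2\le d$ and $\|f-\alpha f'\|_2^2\le\kappa_0d$. In particular $\|(1-h)f\|_2^2\le\kappa_0d$.

Let $v\in\sigma$, and let $K_\nu$ act on $H$ by $\pi_v$. By \eqref{eq:functor}, $E_\nu(\alpha_{va}f)=(\iota_v^\nu)^*Q\approx0$. The map $\alpha_{va}f$ is $K_{\nu a}$-equivariant and $\alpha_{vb}f'$ is $K_{\nu b}$-equivariant. So, unless $d\le o(1)\delta$, Lemma~\ref{lem:angle} gives
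\[
|\langle f,\alpha_{av}\alpha_{vb}f'\rangle|\le2\kappa_0d .
\]
The vectors $\xi_v=hz_vf'=\alpha f'-h\alpha_{av}\alpha_{vb}f'$ consequently satisfy $\operatorname{Re}\langle\xi_v,f\rangle\ge0.97d$ and $\|\xi_v\|_2^2\le2.1d$. Summing over three elements of $\sigma$, we find
\[
2d\le\Big\|\sum\xi_v\Big\|_2^2-\sum\|\xi_v\|_2^2\le\sum_{v\ne w}\|z_w^*hz_v\|_2\,\|f'^*f'\|_2 .
\]
By \eqref{eq:convex} and \eqref{eq:size}, $\|f'^*f'\|_2\le d^{1/2}+C\lambda\delta^{1/2}$. The claim now follows from \eqref{eq:orth}.

\smallskip\emph{Step 6: the new system.}
For $|\sigma|\ge3$, the $u_{\nu\sigma}$ are thus unitary up to an error $\epsilon'$ in the $2$-norm, where $\epsilon'^2=C\kappa\epsilon^2+o(1)\delta$. For $g\in X_i$, choose $\sigma\subseteq S\setminus\{i\}$ with $|\sigma|=3$, and let $\varphi(g)$ be a unitary on $L_S$ within $C\epsilon'$ of $u_{S\sigma}\rho_\sigma(g)u_{S\sigma}^*$. Two choices of $\sigma$ agree up to $C\epsilon'$, as one sees by passing to their union in \eqref{eq:functor}. Any two groups $X_i$, $X_j$ lie in a common $K_\sigma$ with $|\sigma|=3$. So $\varphi$ satisfies the rank two relations up to $C\epsilon'$.

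The maps $\chi_s(T_S)\iota_v^S\colon H\to L_S$, $v\in S$, agree and are unitary up to $C\delta^{1/2}$, by Step 3. By \eqref{eq:functor} they intertwine the $\pi_v$ with $\varphi$ up to $C\delta^{1/2}$. After conjugating by a unitary of $\wt N$, Lemma~\ref{lem:round} therefore gives a system of defect $C\epsilon'$ within $C\delta^{1/2}$ of the original one. Choose first $\kappa$ and then $p$ so that $C\epsilon'\le\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Lemma~\ref{lem:round} gives systems in $\wt N_i$ whose defects tend to $0$ along $\omega$. Iterating Proposition~\ref{prop:halve} and taking $2$-norm limits gives systems of defect zero. These are representations $\pi_i'$ of $U$ asymptotic to $w_i|_U$.

Let $\hat\pi_i$ be the induced representation of $V$. The column $c_i=[V:U]^{-1/2}(w_i(r^{-1}))_r$, indexed by coset representatives, is asymptotically an isometry intertwining $w_i$ with $\hat\pi_i$. Since $V$ has property (T), $c_ic_i^*$ is asymptotic to a projection commuting with $\hat\pi_i$. Cut down by this projection and conjugate.
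\end{proof}

\section{The Factor}
Let $\rho$ be the tenth symmetric power of the standard representation of $\mathrm{SL}_3$, so that $n=66$. Fix a large prime $p$. Put $K=\F_p(t)$ and $V=\mathrm{PSL}_n(\F_p[t])\subseteq\mathrm{PGL}_n(K)$. The group $V$ is perfect and ICC, and it has property (T). Each of its extremal traces is either the regular trace or factors through a congruence quotient \cite{LL20,BMS67}.

The image $H\cong\mathrm{PGL}_3$ of $\rho$ in $\mathrm{PGL}_n$ is its own normaliser, because $\rho$ is irreducible and not self-dual. If $H'$ is a conjugate of $H$ under $\mathrm{SL}_n(K)$, then $V\cap H'$ is commensurable with $\mathrm{PGL}_3(\F_p[t])$, so it has property (T). It is also closed in the congruence topology of $V$.

Given such conjugates $H_1,\dots,H_r$, put $\Lambda_k=V\cap H_k$. We call the points of $V/\Lambda_k$ \emph{sites of colour $k$}, and write $o_k$ for the trivial coset. A site $v=go_k$ has an algebraic group $H_v=gH_kg^{-1}$ and stabiliser $\Lambda_v=V\cap H_v$. A \emph{twin} for a pair of sites $(v,v')$ is an element of $V\setminus\Lambda_v\Lambda_{v'}$ in the congruence closure of $\Lambda_v\Lambda_{v'}$.

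\begin{lem}\label{lem:graph}
There are $H_1,\dots,H_r$ and a $V$-invariant graph on the sites with the following properties.
\begin{itemize}
\item[(i)] Distinct sites have distinct groups $H_v$.
\item[(ii)] There are no edges within a colour. The edges between two colours form at most one orbit, and $V$ acts freely on it.
\item[(iii)] Every colour occurs on an edge that has a twin.
\item[(iv)] For each $g$ in a generating set of $V$ there is a \emph{strip} of sites $v_1,\dots,v_8$ with $(v_1,v_2)=(o_1,o_2)$ and $(v_7,v_8)=(go_1,go_2)$. Any three consecutive sites of a strip are mutually adjacent, and no nontrivial triple from their three stabilisers has product $1$. Every colour occurs on some strip.
\end{itemize}
\end{lem}
\begin{proof}
We use that a proper closed subgroup of $\mathrm{SL}_d$ has codimension at least $d-1$. We also use weak approximation, which lets us impose open conditions at finitely many primes together with nonempty Zariski open conditions.

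The involution $s=\operatorname{diag}(1,-1,-1)\,e_{12}(1/(t(t-1)))$ has image $\rho(s)$ that is integral neither at $t$ nor at $t-1$. The derived group $Z$ of the centraliser of $\rho(s)$ is $\mathrm{SL}_{36}\times\mathrm{SL}_{30}$. An element of $H$ that centralises $Z$ is scalar on both eigenspaces of $\rho(s)$. In a basis diagonalising $s$ it is then $\operatorname{diag}(c,1,1)$ with $c^2=1$, so it is $1$ or $s$. Every other element of $H$ has a $Z$-conjugacy class of dimension at least $29>2\dim H$. By a dimension count, $H\cap yHy^{-1}=\{1,s\}$ for generic $y\in Z(K)$. Fix such a $y$.

For $x\in\mathrm{SL}_n(K)$ integral at $t$ and $t-1$, call
\[
(H',H'')=(xHx^{-1},\,xyHy^{-1}x^{-1})
\]
a \emph{special pair}. Let $\rho',\rho''$ be the corresponding conjugates of $\rho$. They agree on $s$, and $\Lambda'=V\cap H'$ meets $\Lambda''=V\cap H''$ trivially.

We show that the pair has a twin. By strong approximation there is $\gamma'\in\mathrm{SL}_3(K)$ such that $\rho'(\gamma's)$ is integral at $t$ and $\rho'(\gamma')$ is integral at all other primes of $\F_p[t]$. Choose $\gamma''$ likewise for $\rho''$. Then $g'=\rho'(\gamma')\rho''(\gamma'')^{-1}$ is, at every prime, a product of integral points of $\rho'(\mathrm{SL}_3)$ and $\rho''(\mathrm{SL}_3)$. So $g'\in V$, and by strong approximation $g'$ lies in the closure of $\Lambda'\Lambda''$. If $g'$ were in $\Lambda'\Lambda''$, then $\rho'(\gamma')$ would lie in $\Lambda'\{1,s\}$. This is impossible, since $\rho'(\gamma')$ is not integral at $t$ and $\rho'(\gamma's)$ is not integral at $t-1$.

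Take one special pair for $(o_1,o_2)$. For each $g$ in a finite generating set, take two more for $(v_3,v_4)$ and $(v_5,v_6)$, with new colours. The edges are the translates of the pairs $\{v_j,v_l\}$ with $|j-l|\in\{1,2\}$. Each pair of colours then carries at most one orbit of edges.

Three consecutive sites consist of a special pair $(H',H'')$ and a member $H'''$ of another pair. Nontrivial conjugacy classes in $\mathrm{PGL}_n$ have dimension at least $65>3\dim H$. So, choosing the conjugators $x$ successively and generically, we have $H'H''\cap H'''=\{1\}$. This gives (ii), (iii) and (iv).

For (i) we need the $H_k$ to be pairwise non-conjugate under $V$. Call an element \emph{far} at a prime $\mathfrak q$ if its elementary divisors there are $\mathfrak q,\mathfrak q^{-1},1,\dots,1$. By the Cartan decomposition, an element of $H(K)$ has either one or at least eleven distinct elementary divisors. Since $H$ is self-normalising, a conjugate of $H$ by a $\mathfrak q$-integral element is therefore not $V$-conjugate to a conjugate by a far element.

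Choose distinct primes $\mathfrak q_0,\mathfrak q_1,\dots$ other than $t$ and $t-1$, one for $y$ and one for each conjugator $x$. Require each of these elements to be far at its own prime and integral at the others. These are nonempty open conditions, and they give (i).
\end{proof}

Choose distinct numbers $c_1,\dots,c_r\in(0,1/2)$. For a site $v$ of colour $k$, let $A_v\cong\C^2$ be generated by a projection $e_v$ of trace $c_k$, and put $a_v=(e_v-c_k)/\sqrt{c_k(1-c_k)}$.

\begin{dfn}
Let $M$ be the crossed product by $V$ of the graph product \cite{CF17} of the $A_v$. Let $M^\circ$ be the crossed product by $V$ of their free product. Both contain $L=LV$.
\end{dfn}

The elements $a_wu_g$ form an orthonormal basis of $L^2(M)$. Here $g\in V$, the element $w$ runs over the right-angled Coxeter group of the graph, and $a_w=a_{v_1}\cdots a_{v_l}$ for a reduced word $w=v_1\cdots v_l$. We call $l$ the \emph{degree}. Distinct letters of one colour never commute, so the stabiliser of $w$ fixes each letter of $w$.

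Conjugation by $V$ has no invariant vectors orthogonal to $1$. By property (T), $M$ is a full II$_1$ factor. The algebra $M^\circ$ is Connes embeddable: the $\Lambda_k$ are congruence closed, so its moments are limits of the moments of the same construction over finite quotients of $V$.

We call a representation \emph{diffuse} if it generates a diffuse algebra. We say that a representation \emph{intertwines into} a subalgebra $N$ if it has a nonzero intertwiner with a representation in $\wt N$. By Popa's criterion \cite[Theorem 2.1]{Po06}, this holds if the representation commutes with a nonzero positive element of finite trace in the basic construction for $N$.

\begin{lem}\label{lem:small}
Let $\Gamma$ have property (T).
\begin{itemize}
\item[(a)] If a subgroup $S\le V$ fixes two distinct sites, then no diffuse representation of $\Gamma$ intertwines into $LS$.
\item[(b)] Every nonzero representation of $\Gamma$ in $\wt M$ intertwines into $L$.
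\end{itemize}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:graph}(i), $S$ lies in a proper algebraic subgroup of $\mathrm{PGL}_3$. So it is virtually an extension of a subgroup of $\mathrm{PGL}_2(\overline K)$ by a solvable group. By \cite{GHW05}, it has an amenable normal subgroup $S_0$ such that $S/S_0$ has the Haagerup property.

If the statement failed, there would be a diffuse representation of $\Gamma$ in $\wt{LS}$. By property (T), the Haagerup multipliers converge uniformly on its image, so it intertwines into $LS_0$. It would then generate an algebra with a nonzero amenable summand. But an amenable finite algebra generated by a property (T) group is atomic.

(b) Let $M_k$ be generated by $L$ and the sites of colour at most $k$. Let $B_k\subseteq M_{k-1}$ be generated by $L\Lambda_k$ and the neighbours of $o_k$ of colour less than $k$. The normal form for reduced words gives
\[
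M_k=M_{k-1}*_{B_k}(B_k\otimes A_{o_k}).
\]
By \cite[Theorems 4.3 and 5.1]{IPP08}, a rigid subalgebra of an amalgamated free product intertwines into one of the two factors. Since $A_{o_k}$ is finite dimensional, a representation of $\Gamma$ in $\wt M_k$ intertwines into $M_{k-1}$ in either case. Now use induction.
\end{proof}

\section{Automatic Local Triviality}
We now show that $M$ has property (L), with inner automorphisms. The first lemma describes relative commutants.

\begin{lem}\label{lem:normal}
Let $\Gamma$ have property (T).
\begin{itemize}
\item[(a)] Let $\psi$ be a diffuse representation of $\Gamma$ in $\wt L$ with unit $z$. There are partial isometries $u_1,\dots,u_r\in\wt L$, whose range projections are orthogonal subprojections of $z$ commuting with $\psi$, such that $u_k^*\psi(\Gamma)u_k\subseteq\wt{L\Lambda_k}$ and every $x\in\psi(\Gamma)'\cap z\wt Mz$ has the form
\begin{equation}\label{eq:form}
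x=x_0+\sum_ku_kx_ku_k^*,\qquad x_0\in z_0\wt Lz_0,\quad x_k\in\wt{L\Lambda_k}\otimes A_{o_k}.
\end{equation}
Here $z_0=z-\sum u_ku_k^*$. Any family with the properties preceding \eqref{eq:form} can be enlarged to one for which \eqref{eq:form} holds.
\item[(b)] Every diffuse representation of $\Gamma$ in $\wt M$ is unitarily equivalent to $\psi(\cdot)f$, with $\psi$ as in (a) and $f$ a projection commuting with $\psi$. Moreover, we can arrange that $fz_0=z_0$ and $\Tr(z-z_0)\le c^{-1}\Tr(f-z_0)$, where $c=\min c_k$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Decompose $L^2(M)$ as an $L\Lambda_k$-$L\Lambda_l$-bimodule using the basis $a_wu_g$. Apart from $L^2(L\Lambda_k\otimes A_{o_k})$ when $k=l$, every summand is induced from a subgroup fixing two distinct sites. By Lemma~\ref{lem:small}(a), an intertwiner between diffuse representations in $\wt{L\Lambda_k}$ and $\wt{L\Lambda_l}$ is therefore zero if $k\ne l$, and lies in $\wt{L\Lambda_k}\otimes A_{o_k}$ if $k=l$.

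In particular, suppose that a partial isometry $u\in\wt L$ intertwines a diffuse representation in $\wt{L\Lambda_k}$ with $\psi$. Then $u^*u\in\wt{L\Lambda_k}$. By maximality we obtain $u_k$ such that $\psi z_0$ intertwines into no $L\Lambda_k$. The $L$-bimodule $L^2(M)\ominus L^2(L)$ is a sum of bimodules induced from subgroups of the $\Lambda_k$. Hence $z_0x$ and $xz_0$ lie in $\wt L$, and by maximality both lie in $z_0\wt Lz_0$. The form \eqref{eq:form} follows.

(b) By Lemma~\ref{lem:small}(b) and maximality, the representation is a direct sum of representations $\psi_j(\cdot)f_j$, with $\psi_j$ in $\wt L$. Cut $\psi_j$ down to the support of the conditional expectation of $f_j$ onto $\wt L$. Then $\psi_j$ generates the same algebra as $\psi_j(\cdot)f_j$, so it is diffuse.

Apply (a) to $f_j$. Its $x_0$-part is a projection with full support. Its $k$th part is $b_1e_{o_k}+b_2(1-e_{o_k})$ for projections $b_1,b_2$. The corresponding support $b_1\vee b_2$ has trace at most $c^{-1}$ times the trace of that part. Summing over $j$ gives the trace bound, and in particular $\psi=\bigoplus\psi_j$ has a unit of finite trace.
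\end{proof}

The next lemma is the source of non-embeddability.

\begin{lem}\label{lem:twin}
Let $g'$ be a twin for $(v,v')$, and let $\pi$ be a representation of $V$ in $\wt N$. Let $x$ and $y$ lie under the unit of $\pi$ and commute with $\pi(\Lambda_v)$ and $\pi(\Lambda_{v'})$ respectively. If $\pi$ is a direct sum of representations of congruence quotients, or if $N$ is Connes embeddable, then
\[
\|[x,y]\|_2=\|[x,\pi(g')y\pi(g')^*]\|_2 .
\]
\end{lem}
\begin{proof}
The identity holds with any element of $\Lambda_v\Lambda_{v'}$ in place of $g'$. In the first case $\pi$ is strongly continuous for the congruence topology, and we pass to the limit.

In the second case, embed the algebra generated by $\pi$, $x$ and $y$ in a matrix ultraproduct. By Theorem~\ref{thm:stable}, $\pi$ lifts to finite dimensional representations, and these factor through congruence quotients. By property (T) of $\Lambda_v$ and $\Lambda_{v'}$, the elements $x$ and $y$ lift to the corresponding commutants. Now apply the first case.
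\end{proof}

From now on we work with sequences and suppress their index. The symbol $\approx$ now means that a difference tends to zero along $\omega$, in the relevant Hilbert space norm.

Let $(o_k,o_l)$ be an edge; translating the base points, any edge can be written in this way. Let $\wt L$ act on $\ell^2V\otimes\ell^2$, and let $P_k$ be the projection onto $\ell^2\Lambda_k\otimes\ell^2$. Let $\mathcal B_k$ be the basic construction generated by $\wt L$ and $P_k$, with trace $\Tr_k(aP_kb)=\Tr(ab)$.

Since $\Lambda_k\cap\Lambda_l=\{1\}$, the Hilbert--Schmidt norm of $P_lbP_k$ is the $2$-norm of the part of $b\in\wt L$ supported on $\Lambda_l\Lambda_k$. Hence, for $T\in\mathcal B_k$ and a contraction $u\in\wt L$,
\begin{equation}\label{eq:HS}
\|TuP_l\|_{\mathrm{HS}}^2\le\Tr_k(T^*T).
\end{equation}

\begin{lem}\label{lem:rank}
Let $A\in\mathcal B_k$ and $B=u\beta P_lu^*$ be sequences of self-adjoint contractions, where $u\in\wt L$ is a partial isometry with $u^*u\in\wt{L\Lambda_l}$ and $\beta\in\wt{L\Lambda_l}$. Suppose that $\lim\Tr_k(\supp A)\le1$, and that $AB\approx BA\not\approx0$ in the Hilbert--Schmidt norm. Then $\lim\Tr_k(\supp A)=1$. Moreover, there are unit vectors $\xi$ and nonzero reals $\mu,\mu'$ with $A\xi\approx\mu\xi$ and $B\xi\approx\mu'\xi$.
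\end{lem}
\begin{proof}
For Borel sets $I,J$ not containing $0$, put $m(I\times J)=\|1_I(A)1_J(B)\|_{\mathrm{HS}}^2$. This defines measures on $[-1,1]^2$ of mass at most $\Tr_k(\supp A)$, by \eqref{eq:HS}. Their weak$^*$ limit $m_\omega$ satisfies $\int x^2y^2\,dm_\omega=\lim\|AB\|_{\mathrm{HS}}^2>0$.

Let $I$ and $J$ be closed intervals avoiding $0$ whose endpoints are not atoms of the marginals of $m_\omega$. Approximating by polynomials vanishing at $0$ shows that $\Pi=1_I(A)$ and $\Pi'=1_J(B)$ satisfy $\Pi\Pi'\approx\Pi'\Pi$. So the eigenvalues $t_j\in[0,1]$ of the trace class operator $\Pi\Pi'\Pi$ satisfy $\sum t_j(1-t_j)\to0$. Thus $m_\omega(I\times J)=\lim\sum t_j$ is an integer, and if it is nonzero then some eigenvalue tends to $1$.

It follows that $m_\omega$ is a unit mass at a point $(\mu,\mu')$ off the axes. Shrinking $I$ and $J$ to this point and diagonalising gives $\xi$.
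\end{proof}

\begin{thm}\label{thm:embed}
Every embedding $\theta\colon M\to M^\omega$ is unitarily conjugate to the diagonal embedding.
\end{thm}
\begin{proof}
\emph{Step 1: lifting.}
By Theorem~\ref{thm:stable}, $\theta|_V$ lifts to representations $\pi$ in $\wt M$. By property (T) of $\Lambda_v$, we can represent $\theta(e_v)$ by projections $x_v$ under the unit of $\pi$ that commute with $\pi(\Lambda_v)$.

By the classification of traces on $V$, each $\pi$ is the sum of a part that generates a copy of $L$ and a direct sum of representations of congruence quotients. The unit $z'$ of the latter is the atomic part of $\pi(\Lambda_v)''$ for every $v$. So $z'$ commutes with all the $x_v$, and it defines a projection in $\theta(M)'\cap M^\omega$.

Let $(v,v')$ be an edge with a twin $g'$. By Lemma~\ref{lem:graph}(ii), $(v,g'v')$ is not an edge, so $[e_v,e_{g'v'}]\ne0$. But Lemma~\ref{lem:twin} gives $\theta([e_v,e_{g'v'}])z'=0$. Since $M$ is a factor, $z'\approx0$, and we discard this part.

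By Lemma~\ref{lem:normal}(b), after conjugating we have $\pi=\psi(\cdot)f$ with $\psi$ in $\wt L$. Let $z$, $z_0$ and $u_k^V$ be the data of that lemma for $\Gamma=V$. Note that $\Tr z_0\le\Tr f\approx1$.

Fix an edge $(v,v')$ and put $x=x_v$ and $y=x_{v'}$. Apply Lemma~\ref{lem:normal}(a) to $\psi|_{\Lambda_v}$ and $\psi|_{\Lambda_{v'}}$, enlarging the $u_k^V$ to $u_k$ and $u_k'$ respectively. Then $x$ and $y$ have degree at most one. Their degree one parts are
\[
\sum_ku_k\beta_ka_{o_k}u_k^*\qquad\text{and}\qquad\sum_ku'_k\beta'_ka_{o_k}u_k'^*,
\]
with self-adjoint contractions $\beta_k,\beta_k'\in\wt{L\Lambda_k}$. The formula \eqref{eq:form} also defines elements $x^\circ,y^\circ\in\wt{M^\circ}$, commuting with $\psi(\Lambda_v)$ and $\psi(\Lambda_{v'})$ respectively.

\smallskip\emph{Step 2: if the edge has a twin $g'$, then $[x^\circ,y^\circ]\not\approx0$.}
Otherwise Lemma~\ref{lem:twin}, applied to $M^\circ$, gives $[x^\circ,\psi(g')y^\circ\psi(g')^*]\approx0$. In degrees at most two, the natural map $L^2(M^\circ)\to L^2(M)$ has norm at most $\sqrt2$, and it respects products of elements of degree at most one. So $\theta([e_v,e_{g'v'}])=0$, a contradiction.

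\smallskip\emph{Step 3: edges with $[x^\circ,y^\circ]\not\approx0$.}
We show that in this case $f\approx z$, and that there is $w\in\wt L$ with
\begin{equation}\label{eq:edge}
w^*w\approx1,\qquad ww^*\approx z,\qquad w^*xw\approx e_v,\qquad w^*yw\approx e_{v'} .
\end{equation}

For an edge orbit with representative $(o_k,o_l)$, put
\[
X_j=u_j\beta_jP_ju_j^*,\qquad Y_j=u_j'\beta_j'P_ju_j'^*,\qquad F_j=u_j'P_ju_j'^*\qquad(j=k,l).
\]
The map $aa_{o_k}a_{o_l}b\mapsto aP_kP_lb$, for $a,b\in\wt L$, identifies the degree two part of $L^2(\wt M)$ on this orbit with the Hilbert--Schmidt operators. The component of $[x,y]$ there is $Z-Z^*$, where
\[
Z=X_kY_l-Y_kX_l .
\]
In $M^\circ$ the two orderings of the edge are orthogonal, and the corresponding components of $[x^\circ,y^\circ]$ are $Z$ and $-Z^*$. All other components of the two commutators agree. Since $[x,y]\approx0$, there is therefore an edge orbit with $Z\approx Z^*\not\approx0$.

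We have $F_kF_l=0$ and $(1-F_k)Z(1-F_l)=0$. Together with $Z\approx Z^*$, this gives $Z\approx F_kZF_k+F_lZF_l$. Interchanging $k$ and $l$ if necessary, assume that $F_lZF_l\not\approx0$.

Put $A=(1-F_k)X_k(1-F_k)\in\mathcal B_k$. Then $AY_l=(1-F_k)Z(1-F_k)$, so $AY_l\approx Y_lA\not\approx0$. Both $F_k$ and $u_kP_ku_k^*$ dominate $u_k^VP_ku_k^{V*}$. Hence
\[
\Tr_k(\supp A)\le\Tr(u_ku_k^*z_0)\le\Tr z_0\le\Tr f\approx1 .
\]
By Lemma~\ref{lem:rank}, all these quantities tend to $1$. The trace bound in Lemma~\ref{lem:normal}(b) now gives $u_ku_k^*\approx z_0\approx f\approx z$. In particular $u_l\approx0$, so $Y_kX_l\approx0$ by \eqref{eq:HS}, and $Z\approx X_kY_l$.

Apply Lemma~\ref{lem:rank} again, to $X_k$ and $Y_l$. We obtain unit vectors $u_k\eta\approx u'_l\eta'$, with $\eta\in\ell^2\Lambda_k\otimes\ell^2$ and $\eta'\in\ell^2\Lambda_l\otimes\ell^2$ in the initial spaces of $u_k$ and $u_l'$, such that
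\[
\beta_k\eta\approx\mu\eta,\qquad\beta'_l\eta'\approx\mu'\eta',\qquad\mu\mu'\neq0.
\]
View these vectors as columns in $L^2(\wt L)$. Then $|\eta|=|u_k\eta|\approx|u_l'\eta'|=|\eta'|$. The spaces $L^2(L\Lambda_k)$ and $L^2(L\Lambda_l)$ are orthogonal modulo the scalars, so $|\eta|\approx|\eta'|\approx1$. We may thus replace $\eta$ and $\eta'$ by their polar parts.

Put $w=u_k\eta\approx u_l'\eta'$. Then $w^*w\approx1$, and $ww^*\approx z$ by comparing traces. The element $w^*xw$ represents a projection $b_1e_{o_k}+b_2(1-e_{o_k})$, where $b_1,b_2\in(L\Lambda_k)^\omega$ are projections and $b_1-b_2$ is a nonzero scalar. So this projection is $e_{o_k}$ or $1-e_{o_k}$. The $c_j$ are distinct and less than $1/2$, so comparing traces shows that it is $e_{o_k}$ and that $v$ has colour $k$.

Likewise $w^*yw\approx e_{o_l}$, and $v'$ has colour $l$. By Lemma~\ref{lem:graph}(ii), $(v,v')$ is a translate of $(o_k,o_l)$. Multiplying $w$ by a group element gives \eqref{eq:edge}.

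\smallskip\emph{Step 4: propagation along strips.}
By Steps 2 and 3 and Lemma~\ref{lem:graph}(iii), we may conjugate $\theta$ so that $\theta(L)\subseteq L^\omega$ and each $\theta(e_v)$ is conjugate to $e_v$ by a unitary of $L^\omega$. Then $[x^\circ,y^\circ]\not\approx0$ for \emph{every} edge: its two ends have different colours, so $x^\circ y^\circ$ and $y^\circ x^\circ$ have orthogonal degree two parts of fixed nonzero norm. By Step 3, each edge has a unitary $w_{vv'}\in L^\omega$ conjugating $e_v$ and $e_{v'}$ to their images under $\theta$.

The commutant of $e_v$ in $L^\omega$ is $(L\Lambda_v)^\omega$. For three consecutive sites of a strip, the quotients of the three unitaries $w_{vv'}$ are therefore unitaries $m_1,m_2,m_3$ in the ultrapowers of the three stabiliser algebras, and $m_1m_2m_3=1$. By Lemma~\ref{lem:graph}(iv), the conditional expectation of $m_1m_2$ onto the third algebra is $\tau(m_1)\tau(m_2)$. Hence the $m_j$ are scalars.

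After conjugating so that $w_{o_1o_2}=1$, we thus have $\theta(e_v)=e_v$ for all sites on all strips. For a generator $g$, the unitary $u_g^*\theta(u_g)\in L^\omega$ then commutes with $e_{o_1}$ and $e_{o_2}$, so it is a scalar. These scalars define a character of the perfect group $V$, so $\theta(u_g)=u_g$ for all $g$. Every colour occurs on a strip, so $\theta$ is the diagonal embedding.
\end{proof}

Combining this with the criterion of Section 3 gives the main theorem.

\begin{thm}\label{thm:main}
There is a II$_1$ factor $M$ with separable predual such that, for every compact Hausdorff space $X$, every W$^*$-bundle over $X$ with all fibres isomorphic to $M$ is locally trivial. The $C(X)$-linear isomorphism classes of these bundles are in natural bijection with the \v Cech cohomology group $H^3(X;\Z)$, and the trivial bundle corresponds to $0$.
\end{thm}
\begin{proof}
Let $M$ be the factor of Section 5. By Theorem~\ref{thm:embed} it has property (L), and all its automorphisms are approximately inner. As $M$ is full, $\Aut(M)=U(M)/\T$. By Theorem~\ref{thm:criterion}(c), every bundle with fibre $M$ is locally trivial.

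By \cite[Section 3 and Proposition 4.7]{EP16}, these bundles correspond to principal $U(M)/\T$-bundles. The map $U(M)\to U(M)/\T$ has local sections, obtained by normalising the trace to be positive near $1$. The group $U(M)$ is contractible \cite{Je25}. The argument of Dixmier and Douady \cite{DD63} therefore shows that the connecting map
\[
H^1(X;U(M)/\T)\longrightarrow H^2(X;\T)\cong H^3(X;\Z),
\]
with coefficients in the sheaves of continuous functions, is a bijection.
\end{proof}

\end{document}
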